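# A short proof of linear independence for series coded by irrational rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luca, Ouaknine and Worrell proved a linear independence theorem for series whose digits code an irrational rotation, taken in multiplicatively independent algebraic bases. Their theorem requires one of three side conditions. We give a short proof that applies the Subspace Theorem once and otherwise uses only basic facts about continued fractions. The proof needs none of the side conditions, and it allows a different rotation and a different coding for each base.

## 1. Introduction

Let $\theta$ be a real irrational number, let $\ell\ge1$, and let $0=r_0<r_1<\dots<r_\ell<r_{\ell+1}=1$ satisfy

$$r_i-r_j\notin\mathbb Z\theta+\mathbb Z\qquad(1\le i<j\le\ell).\tag{C}$$

Let $u_0,\dots,u_\ell$ be algebraic numbers with $u_{i-1}\ne u_i$ for $1\le i\le\ell$. For $|b|>1$ put

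$$T(b)=\sum_{n\ge0}\sum_{i=0}^{\ell}u_i\,\mathbf 1_{[r_i,r_{i+1}]}(\{n\theta\})\,b^{-n}.$$

**Theorem 1.** *If $b_1,\dots,b_k$ are multiplicatively independent algebraic numbers of modulus $>1$, then $1,T(b_1),\dots,T(b_k)$ are linearly independent over $\overline{\mathbb Q}$.*

### Previous results

The main theorem of Luca, Ouaknine and Worrell [9, Theorem 1] is Theorem 1 under any one of the following additional hypotheses:

1. Exactly one of the $b_j$ has minimal modulus.
2. Exactly two have minimal modulus, $\theta$ is a ratio of logarithms of algebraic numbers, and the $r_i$ are algebraic.
3. The partial quotients of $\theta$ are bounded.

Their proof applies the Subspace Theorem repeatedly, verifies a list of combinatorial conditions, and treats bounded and unbounded partial quotients separately. It also uses linear forms in logarithms, the Erdős–Turán–Koksma inequality, and Khintchine's theorem on inhomogeneous approximation. I know of no other proof of their theorem for $k\ge2$.

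More is known for a single base. Ferenczi and Mauduit [7] proved the transcendence of Sturmian numbers in an integer base. For Sturmian words in one algebraic base, there are proofs through the "stuttering" and "echoing" criteria of [10] and [8]. Nguyen [11] has placed these criteria in a common framework. Closely related series are shown to be transcendental, under further hypotheses, in work on dynamical degrees [2, 3].

### What is new

We give a short proof of Theorem 1 with no additional hypothesis. The proof is easiest to write in a more general setting.

A *step function* is a function $f:\mathbb R/\mathbb Z\to\overline{\mathbb Q}$ that is constant on each of finitely many arcs $[a,a')$ partitioning the circle. Its *jump* at $s$ is $J_f(s)=f(s)-f(s^-)$. For real irrational $\theta$ and algebraic $z$ with $0<|z|<1$, put

$$F(f,\theta,z)=\sum_{n\ge0}f(n\theta)z^n .$$

Call such a triple $(f,\theta,z)$ *nondegenerate* if

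$$\sum_{h\in\mathbb Z}J_f(s+h\theta)\,z^h\ne0\quad\text{for some }s\in\mathbb R/\mathbb Z.\tag{1}$$

This is a finite sum, because the points $s+h\theta$ are distinct.

**Theorem 2.** *Let $(f_j,\theta_j,z_j)$, $1\le j\le k$, be nondegenerate triples with $z_1,\dots,z_k$ multiplicatively independent. Then $1$ and the $k$ numbers $F(f_j,\theta_j,z_j)$ are linearly independent over $\overline{\mathbb Q}$.*

Nondegeneracy is also necessary, as shown in Section 4.

**Deduction of Theorem 1.** Let $f=u_i$ on $[r_i,r_{i+1})$, let $b$ be one of the $b_j$, and let $z=1/b$. The coefficients of $T(b)$ and $F(f,\theta,z)$ can differ only when $\{n\theta\}\in\{r_1,\dots,r_\ell\}$. This happens for at most $\ell$ values of $n$, so the two sums differ by an algebraic number. It remains to check (1).

If $r_i\notin\mathbb Z\theta+\mathbb Z$ for some $1\le i\le\ell$, then by (C) the sum in (1) at $s=r_i$ is $u_i-u_{i-1}\ne0$. Otherwise (C) forces $\ell=1$, and $r_1\equiv h\theta\pmod 1$ for some integer $h\neq0$. The sum at $s=0$ is then $(u_0-u_1)(1-z^h)\ne0$. ∎

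### The idea and its sources

Multiplying $F(f,\theta,z)$ by $1-z^q$, where $q$ is a convergent denominator of $\theta$, leaves a polynomial of degree less than $q$ plus a sparse series. Periodic approximation of this kind comes from [7, 1]. Treating the sparse terms as $S$-unit variables is an idea found in [5, 2, 9]. Two further choices make the proof short.

First, we measure everything against the *next* convergent denominator $Q$. The sparse terms coming from each discontinuity are then spaced between $Q$ and $2Q$ apart, whatever the partial quotients.

Second, we do not look for a dominant term. That requires comparing powers of different bases, which is the source of the side conditions in [9]. We instead divide by a term in the *middle* of the sparse series. The result is a unit equation with two extra summands, and the usual proof of the unit equation theorem still applies to it.

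## 2. Two lemmas

Let $K$ be a number field, with absolute values $|\cdot|_v$ normalised in the usual way so that the product formula holds. Let $S$ be a finite set of places containing the archimedean ones, and let $\mathcal O_S$ be the ring of $S$-integers. Every $S$-unit $\xi$ satisfies $\prod_{v\in S}|\xi|_v=1$. For $\mathbf x\in\mathcal O_S^m$ put

$$H(\mathbf x)=\prod_{v\in S}\max(1,|x_1|_v,\dots,|x_m|_v).$$

The only deep result we use is the following.

**Subspace Theorem** (Schmidt, Schlickewei; see [4, §7.2]). *Let $m\ge2$ and $\varepsilon>0$. For each $v\in S$ let $L_{v,1},\dots,L_{v,m}$ be linearly independent linear forms in $m$ variables over $K$. Then the solutions $\mathbf x\in\mathcal O_S^m$ of*

$$\prod_{v\in S}\prod_{i=1}^m|L_{v,i}(\mathbf x)|_v\le H(\mathbf x)^{-\varepsilon}$$

*lie in finitely many proper linear subspaces of $K^m$.*

The theorem is often stated with the projective height. That height is at most $H$, so the form above follows.

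Our first lemma is a variant of the unit equation theorem of Evertse [6] and van der Poorten and Schlickewei [12]. Its proof adapts the standard proof of that theorem.

**Lemma 3.** *Fix $w\in S$, $c\in K^\times$ and $t\ge0$. Suppose that for each $Q$ in an infinite set of positive integers we have*

$$y+\rho+\xi_1+\dots+\xi_t=c,$$

*where $y,\rho$ are $S$-integers and $\xi_1,\dots,\xi_t$ are $S$-units, all depending on $Q$. Assume that:*

*(a) each summand has absolute value at most $e^{O(Q)}$ at every place of $S$;*

*(b) for some fixed $\eta>0$ and all large $Q$,*

$$\prod_{v\in S\setminus\{w\}}|y|_v\le e^{-\eta Q}\qquad\text{and}\qquad|\rho|_w\le e^{-\eta Q}.$$

*Then some $\xi_i$ takes the same value for infinitely many $Q$.*

*Proof.* Consider relations

$$a_1x_1+\dots+a_mx_m=1\tag{2}$$

that hold for infinitely many $Q$, where the $a_i\in K$ are constants and $x_1,\dots,x_m$ is a sublist of $y,\rho,\xi_1,\dots,\xi_t$. Dividing the given equation by $c$ gives one such relation. Choose one with $m$ minimal, and keep only those $Q$ for which it holds. Then every $a_i$ is nonzero.

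If $m=1$, then $x_1$ is a nonzero constant. By (b) it is neither $y$ nor $\rho$, and we are done.

Suppose $m\ge2$. Put $x_0=1$ and $X_0=a_1X_1+\dots+a_mX_m$. The forms $X_0,\dots,X_m$ take the values $x_0,\dots,x_m$ at $\mathbf x=(x_1,\dots,x_m)$, and any $m$ of them are linearly independent. At each $v\in S$, omit a form $X_{i(v)}$ for which $|x_{i(v)}|_v$ is largest. After passing to an infinite subset, the indices $i(v)$ do not depend on $Q$. The double product in the Subspace Theorem is then

$$\Pi=\prod_{v\in S}\ \prod_{\substack{0\le i\le m\\ i\ne i(v)}}|x_i|_v .$$

If neither $y$ nor $\rho$ occurs in (2), the product formula gives $\Pi=H(\mathbf x)^{-1}$.

Otherwise, note that omitting other forms instead cannot decrease the product. Omit $y$ at $w$ and omit $\rho$ at every other place; if the specified term does not occur in (2), omit $x_0$ instead. The $S$-units contribute $1$. What remains is one of the two quantities in (b), or their product. By (a) and (b), there is therefore a fixed $\varepsilon>0$ with $\Pi\le e^{-\eta Q}\le H(\mathbf x)^{-\varepsilon}$ for all large $Q$.

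In both cases, the Subspace Theorem gives a fixed nontrivial homogeneous linear relation among $x_1,\dots,x_m$ that holds for infinitely many $Q$. Using it to eliminate one $x_i$ from (2) contradicts the minimality of $m$. ∎

The second lemma is classical (compare [13]). Write $\|x\|$ for the distance from $x$ to the nearest integer. Let $p/q$ and $p'/q'$ be consecutive convergents of $\theta$ with $q<q'$, and put $\delta=q\theta-p$ and $\delta'=q'\theta-p'$. Recall that $\delta$ and $\delta'$ have opposite signs, that $0<|\delta'|<|\delta|<1/q'$, and that $\|n\theta\|\ge|\delta|$ for $0<n<q'$.

**Lemma 4.** *Let $I\subset\mathbb R/\mathbb Z$ be a half-open arc of length $|\delta|$. Any $q'$ consecutive integers include at most one $n$ with $n\theta\in I$. Any $q+q'$ consecutive integers include at least one.*

*Proof.* Two points of $I$ are at distance less than $|\delta|$, which gives the first claim.

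For the second, let $W$ be a block of $q+q'$ consecutive integers. If $n\in W$, then $n+q$ or $n-q'$ lies in $W$. These steps move $n\theta$ by $\delta$ and $-\delta'$ respectively. Repeating them, we stay in $W$ and travel round the circle in one direction, with steps of length between $|\delta'|$ and $|\delta|$. Such a walk cannot jump over $I$. ∎

## 3. Proof of Theorem 2

Write $F_j=F(f_j,\theta_j,z_j)$, and suppose there is a nontrivial linear relation. Discard the $F_j$ whose coefficient is zero and absorb the other coefficients into the $f_j$. We may then assume that $k\ge1$ and

$$F_1+\dots+F_k=\alpha\in\overline{\mathbb Q}.\tag{3}$$

Let $J_j=J_{f_j}$, and let $D_j$ be the finite set on which $J_j\neq0$. By nondegeneracy, fix $s_*$ with

$$c:=\sum_{h\in\mathbb Z}J_1(s_*+h\theta_1)z_1^h\ne0 .$$

Choose a number field $K\subset\mathbb C$ and a set $S$ as in Section 2 such that $\alpha$ and all values of the $f_j$ are $S$-integers, and all the $z_j$ and all nonzero jumps are $S$-units. Let $w$ be the place given by the inclusion $K\subset\mathbb C$. Thus $|\cdot|_w$ is a fixed positive power of the usual modulus.

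Let $Q$ run through the large convergent denominators of $\theta_1$. All implied constants below are independent of $Q$.

### Step 1. Make the series sparse

For each $j$, let $p_j/q_j$ be the last convergent of $\theta_j$ with $q_j<Q$. Put $\delta_j=q_j\theta_j-p_j$, and let $\sigma_j=\pm1$ be its sign. Let $I_j=[0,\delta_j)$ if $\delta_j>0$, and $I_j=[\delta_j,0)$ if $\delta_j<0$, viewed as an arc of $\mathbb R/\mathbb Z$. As $Q\to\infty$ we have $q_j\to\infty$ and $\delta_j\to0$.

The convergent denominator following $q_j$ is at least $Q$, and it equals $Q$ when $j=1$. Lemma 4 therefore gives, for every $s$:

- **(U)** Any $Q$ consecutive integers include at most one $n$ with $n\theta_j\in s+I_j$.
- **(L)** Any $2Q$ consecutive integers include at least one $n$ with $n\theta_1\in s+I_1$.

Adding up the jumps between $x-\delta_j$ and $x$ gives

$$f_j(x)-f_j(x-\delta_j)=\sigma_j\sum_{s\in D_j}J_j(s)\,\mathbf 1_{s+I_j}(x).$$

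Since $(n-q_j)\theta_j\equiv n\theta_j-\delta_j\pmod1$, it follows that

$$(1-z_j^{q_j})F_j=P_j+\sigma_j\sum_{s\in D_j}J_j(s)\sum_{\substack{n\ge q_j\\ n\theta_j\in s+I_j}}z_j^n,\qquad\text{where } P_j=\sum_{0\le n<q_j}f_j(n\theta_j)z_j^n .$$

Put

$$Y=\alpha\prod_{i=1}^k(1-z_i^{q_i})-\sum_{j=1}^kP_j\prod_{i\ne j}(1-z_i^{q_i}).$$

Multiplying (3) by $\prod_i(1-z_i^{q_i})$ and expanding, we obtain

$$Y=\sum_{(j,s,n,E)}\sigma_jJ_j(s)\,z_j^n\prod_{i\in E}(-z_i^{q_i}).\tag{4}$$

This series converges absolutely in $\mathbb C$. Its indices range over

$$1\le j\le k,\qquad s\in D_j,\qquad n\ge q_j\ \text{ with }\ n\theta_j\in s+I_j,\qquad E\subseteq\{1,\dots,k\}\setminus\{j\}.$$

Every term on the right of (4) is an $S$-unit. By its definition, $Y$ is a sum of $O(Q)$ monomials of degree at most $kQ$ in $z_1,\dots,z_k$, with coefficients in a fixed finite subset of $\mathcal O_S$. Hence $Y\in\mathcal O_S$, and $|Y|_v\le e^{O(Q)}$ for all $v\in S$.

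### Step 2. Divide by a middle term

Since $|z_1|_w<1$, we can fix an integer $A\ge2$ such that, for all $Q$,

$$|z_1|_w^{AQ}\prod_{v\in S\setminus\{w\}}|Y|_v\le e^{-Q}.\tag{5}$$

Let $R=\max_j|z_j|<1$, and fix an integer $B\ge A+3$ with $R^B<|z_1|^{A+2}$. By (L), for each $Q$ we can choose $N$ with

$$AQ\le N<(A+2)Q,\qquad N\theta_1\in s_*+I_1 .$$

Divide (4) by $z_1^N$, and sort the resulting terms into three groups.

- **Tail terms** are those with $n\ge BQ$. Their sum $\rho$ satisfies $|\rho|=O\big((R^B|z_1|^{-A-2})^Q\big)$, so it is exponentially small in $Q$.

- **Central terms** are those indexed by $(1,\ s_*+h\theta_1,\ N+h,\ \emptyset)$, where $h$ runs through the fixed finite set of integers with $s_*+h\theta_1\in D_1$. We have $(N+h)\theta_1\in s_*+h\theta_1+I_1$, and $q_1\le N+h<BQ$ for large $Q$. So all these indices occur in (4), and none belongs to the tail. The central terms sum to $\sigma_1c$.

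- **The remaining terms** are $S$-units $\xi_1,\dots,\xi_t$. By (U), $t\le2^{k-1}B\sum_j|D_j|$.

Pass to an infinite set of $Q$ on which $t$ and all the signs $\sigma_j$ are constant. With $y=-Yz_1^{-N}$, we have

$$y+\rho+\xi_1+\dots+\xi_t=-\sigma_1c\ne0.\tag{6}$$

We check the hypotheses of Lemma 3. The numbers $y$ and $\xi_i$ are $S$-integers, and they satisfy (a) because all exponents involved are $O(Q)$. Since $c\in\mathcal O_S$, equation (6) shows that $\rho$ is also an $S$-integer satisfying (a). The tail estimate gives (b) for $\rho$. Finally, the product formula for $z_1$ and (5) give

$$\prod_{v\in S\setminus\{w\}}|y|_v=|z_1|_w^{N}\prod_{v\in S\setminus\{w\}}|Y|_v\le e^{-Q}.$$

By Lemma 3, one of $\xi_1,\dots,\xi_t$ is constant on an infinite set of $Q$.

### Step 3. A constant term must be central

Let $(j,s,n,E)$ be the index of this term. After passing to an infinite subset, $j$, $s$ and $E$ do not depend on $Q$. Then

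$$z_1^{-N}z_j^n\prod_{i\in E}z_i^{q_i}$$

is constant. By multiplicative independence, the total exponent of each of $z_1,\dots,z_k$ in this product is constant.

If $j\ne1$, the exponent of $z_j$ is $n\ge q_j$, which tends to infinity. So $j=1$. If now $i\in E$, the exponent of $z_i$ is $q_i$, which also tends to infinity. So $E=\emptyset$, and $h=n-N$ is constant.

Both $n\theta_1-s$ and $N\theta_1-s_*$ lie in $I_1$. Hence

$$\|s_*+h\theta_1-s\|<|\delta_1|\longrightarrow0 .$$

The left side does not depend on $Q$, so $s=s_*+h\theta_1$. The term is therefore central, contrary to the definition of $\xi_1,\dots,\xi_t$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Two complements

Neither of the following results is needed above. The first shows that the second theorem of [9] also holds without side conditions. We take $\theta>0$ so that its series converge.

**Corollary 5.** *Let $\theta>0$ be irrational, let $r_1,\dots,r_\ell\in(0,1)$ satisfy (C), and let $\gamma_1,\dots,\gamma_\ell$ be algebraic numbers, not all zero. If $b_1,\dots,b_k$ are as in Theorem 1, then $1$ and the numbers*

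$$\sum_{n\ge0}\sum_{i=1}^{\ell}\gamma_i\,b_j^{-\lfloor n\theta+r_i\rfloor}\qquad(1\le j\le k)$$

*are linearly independent over $\overline{\mathbb Q}$.*

*Proof.* Put $\varphi=-1/\theta$ and $g_i(x)=\lfloor x-r_i\varphi\rfloor-\lfloor x-r_i\varphi+\varphi\rfloor$. This is a step function, with jump $1$ at $r_i\varphi$ and jump $-1$ at $r_i\varphi-\varphi$. For $m\ge1$, the number of $n\ge0$ with $\lfloor n\theta+r_i\rfloor=m$ is

$$\left\lceil\frac{m+1-r_i}{\theta}\right\rceil-\left\lceil\frac{m-r_i}{\theta}\right\rceil=g_i(m\varphi).$$

So the $j$th number differs from $F(f,\varphi,1/b_j)$ by an algebraic number, where $f=\sum_i\gamma_ig_i$. By (C), the points $r_i\varphi$ are distinct modulo $\mathbb Z\varphi+\mathbb Z$. The sum (1) for $(f,\varphi,1/b_j)$ at $s=r_i\varphi$ is therefore $\gamma_i(1-b_j)$, which is nonzero for some $i$. Theorem 2 applies. ∎

**Proposition 6.** *The number $F(f,\theta,z)$ is transcendental if and only if $(f,\theta,z)$ is nondegenerate.*

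*Proof.* Sufficiency is the case $k=1$ of Theorem 2. Conversely, suppose that all the sums in (1) vanish, and put

$$G(s)=\sum_{h\ge0}J_f(s+h\theta)z^h .$$

The function $G$ vanishes outside the finitely many orbits $s+\mathbb Z\theta$ that contain a discontinuity of $f$. On each such orbit, $G(s+m\theta)=0$ for large positive $m$ trivially, and for large negative $m$ by assumption. Thus $G$ has finite support.

We have $J_f(s)=G(s)-zG(s+\theta)$. The jumps of $f$ sum to zero, so $(1-z)\sum_sG(s)=0$. Hence $G=J_g$ for some step function $g$. The step function $f(x)-g(x)+zg(x+\theta)$ has no jumps, so it is an algebraic constant $\gamma$. The series now telescopes:

$$F(f,\theta,z)=g(0)+\frac{\gamma}{1-z}\in\overline{\mathbb Q}.\qquad∎$$
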